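\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\hr}{h_{\mathrm{rob}}}
\newcommand{\hb}{h_{\mathrm{br}}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}

\title{A Katok theorem for transitive surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a smooth surface diffeomorphism is forced by its periodic orbits. Rees showed that this fails for homeomorphisms, even for minimal ones. We prove that the missing entropy can be destroyed by an arbitrarily small perturbation. More precisely, let $f$ be a transitive homeomorphism of the sphere or the torus with finitely many periodic points of each period. The entropy that survives all $C^0$-small perturbations of $f$ equals the supremum of the Thurston--Nielsen entropies of its finite invariant sets. Without the finiteness hypothesis, the two numbers differ by at most a universal constant. They are also equal, in every genus, when the periodic points are dense. The main tool is a closing lemma that controls the entropy forced by the new orbit.
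\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed connected oriented surface, homeomorphisms preserve the orientation, and they are compared in the uniform distance. We write $h(f)$ for the topological entropy of $f$ and define the {\it robust entropy} by
$$\hr(f)=\liminf_{g\to f}h(g).$$
If $P$ is a nonempty finite invariant set, $h[f;P]$ denotes the least entropy of a homeomorphism isotopic to $f$ relative to $P$. It is positive exactly when this isotopy class has a pseudo-Anosov component. In that case $f$ has horseshoes and exponentially many periodic points \cite{Handel,Boyland}. The {\it braid entropy} of $f$ is
$$\hb(f)=\sup_P h[f;P],$$
with the value $0$ when there is no periodic point.

Katok \cite{Katok} proved that the entropy of a $C^{1+\alpha}$ surface diffeomorphism is approximated by horseshoes. For such a map it follows that $h=\hr$ (see \cite{Nitecki}) and that $h=\hb$ (see Franks--Handel \cite{FranksHandel} for positivity and Alves--Meiwes \cite{AlvesMeiwes} for the equality). The second equality underlies recent stability theorems for Hamiltonian diffeomorphisms \cite{AlvesMeiwes,AlvesMeiwesSohn}. For maps of the interval, Misiurewicz \cite{Misiurewicz} showed that no smoothness is needed to obtain horseshoes. On surfaces some smoothness is needed. Rees \cite{Rees} built a minimal homeomorphism of the torus with positive entropy. B\'eguin, Crovisier and Le Roux \cite{BCL} showed how to add arbitrary entropy to a transitive homeomorphism, an Anosov map for instance, while keeping it transitive and creating no periodic point.

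Several conditions that give horseshoes for homeomorphisms are now known. A very flexible one is the criterion of Le Calvez and Tal \cite{LeCalvezTal}, stated in terms of transverse trajectories; see also \cite{GarciaTal} for a global picture in relative pseudo-Anosov classes. Le Calvez and Tal observe that their horseshoes survive perturbation. This suggests a form of Katok's theorem that could hold with no regularity: {\it all the entropy that survives perturbation should be forced by periodic orbits}. We prove this for large classes of homeomorphisms, which include the transitive examples just mentioned.

\subsection{Applications}

Recall that $f$ is {\it transitive} if it has a dense forward orbit.

\begin{theoremain}\label{A}
Let $f$ be a transitive homeomorphism of the sphere or the torus such that $\fix(f^k)$ is finite for every $k\geq1$. Then $\hr(f)=\hb(f)$.
\end{theoremain}

Without the finiteness hypothesis we lose at most a constant, which does not depend on the map.

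\begin{theoremain}\label{B}
There is a universal constant $C_0$ such that every transitive homeomorphism $f$ of the sphere or the torus satisfies
$$\hb(f)\leq \hr(f)\leq \hb(f)+C_0.$$
Consequently, if all the iterates of $f$ are transitive, then $\lim_{N\to\infty}\frac1N\hr(f^N)=\hb(f)$.
\end{theoremain}

Theorem \ref{A} gives back Katok's estimate on periodic points and identifies the points where entropy is lower semicontinuous.

\begin{corollarymain}\label{C}
Under the hypotheses of Theorem \ref{A}:
\begin{enumerate}
\item either $f$ has a finite invariant set with a pseudo-Anosov component, or it is a limit of homeomorphisms whose entropies tend to $0$, and the two cases exclude each other;
\item $\limsup_k\frac1k\log\#\fix(f^k)\geq\hr(f)$ whenever $\hr(f)>0$;
\item entropy is lower semicontinuous at $f$ if and only if $h(f)=\hb(f)$.
\end{enumerate}
\end{corollarymain}

When periodic points are abundant, neither the genus nor transitivity plays a role.

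\begin{theoremain}\label{D}
If the periodic points of a homeomorphism $f$ of $S$ are dense, then $\hr(f)=\hb(f)$.
\end{theoremain}

\begin{remark*}
The inequality $\hb\leq\hr$ always holds (Proposition \ref{lower}). We expect equality for every surface homeomorphism, but we do not prove it. The remark at the end of Section \ref{s:closing} explains where our method stops.
\end{remark*}

\subsection{Forcing results}

The applications follow from two results. The first says that the minimal entropy of an isotopy class is attained near the given map, as soon as the punctures are dense enough.

\begin{theoremain}\label{E}
Let $f$ be a homeomorphism of $S$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If $g$ is $\delta$-close to $f$ and has a $\delta$-dense finite invariant set $P$, then some homeomorphism that is $\varepsilon$-close to $f$ has entropy $h[g;P]$.
\end{theoremain}

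It is easy to close an orbit by a $C^0$-small perturbation. However, the braid type of the new orbit depends on $f$ at arbitrarily small scales, where nothing is under control. The second result shows that a suitable closing forces almost no new entropy.

\begin{theoremain}\label{F}
Let $f$ be a homeomorphism of the sphere or the torus, $W$ a neighborhood of a non-wandering point, and $\eta>0$. There exist a homeomorphism $\phi$ supported in $W$ and a periodic orbit $P$ of $g=\phi\circ f$, meeting $W$, such that
$$h[g;P]\leq\hb(f)+C_0+\eta,$$
where $C_0$ is universal. If $\fix(f^k)$ is finite for every $k\geq 1$, one can obtain $h[g;P]\leq\hb(f)+\eta$.
\end{theoremain}

Here is the idea of the proof. We close an orbit at the first return time $n$ of a small disk. Horseshoes of $g$ with period larger than $n$ may be artifacts of the closing. Those with period at most $n$ that are forced by $P$ contain large sub-horseshoes whose short periodic orbits avoid the perturbation, so they are controlled by $\hb(f)$. This step is in the spirit of Franks' use of free disks \cite{Franks}. On the other hand, a dilatation forced by $n$ points is a root of a {\it palindromic} polynomial of degree at most $2n$. Such a polynomial is determined by its first $n$ power sums, and these count periodic points of period at most $n$. An estimate in the style of Tur\'an \cite{Turan} then bounds the dilatation.

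Palindromic polynomials have long been used to find periodic points of small period (see \cite{Chas}), and the one used here is studied in \cite{BBK}. A different comparison between dilatation and fixed points, on a fixed surface, is given in \cite{AFT}.

\subsection{Notations and organization of the paper}

A set is {\it $f$-free} if it is disjoint from its image by $f$. The letter $C$ stands for universal constants that may change from line to line.

Section \ref{s:prelim} collects the facts from Thurston--Nielsen theory that we use. Section \ref{s:horseshoes} computes the entropy forced by a horseshoe and shows that $\hb\leq\hr$. Theorem \ref{E} is proved in Section \ref{s:realization}. Section \ref{s:free} studies how a free set can meet a horseshoe, and Section \ref{s:closing} proves Theorem \ref{F}. The applications are deduced in Section \ref{s:applications}.

\section{Preliminaries}\label{s:prelim}

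\subsection{Thurston representatives}

Let $P$ be a finite invariant set of $g$ with $\chi(S\setminus P)<0$. By \cite{Thurston,FLP}, $g$ is isotopic relative to $P$ to a homeomorphism $\psi$ of the following form. It permutes finitely many disjoint closed annuli, and it permutes the {\it pieces}, which are the components $\Sigma$ of the complement of $P$ and of these annuli. Every piece has negative Euler characteristic. Let $\overline\Sigma$ be the closed surface obtained by adding one point at each end of $\Sigma$; we call these points {\it ends}. If $q$ is the period of $\Sigma$, then $\psi^q$ induces on $\overline\Sigma$ either a periodic map or a pseudo-Anosov map with dilatation $\lambda>1$. Singularities with one prong occur only at ends. The number $h[g;P]$ is the largest of the numbers $\frac1q\log\lambda$, and is $0$ if all the pieces are periodic.

This number does not decrease when $P$ is enlarged, and $h[g^\ell;P]=\ell\, h[g;P]$. In particular $\hb(f^\ell)=\ell\,\hb(f)$. It also bounds the exponential growth rate of the geometric intersection number of $g^N(\gamma)$ with $\gamma'$, for arcs $\gamma,\gamma'$ with endpoints in $P$.

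We give every $\overline\Sigma$ a flat metric with cone points, for which $\psi$ is locally affine. On a pseudo-Anosov piece we take the usual one, with horizontal unstable leaves and vertical stable leaves. On periodic pieces we take an invariant flat metric whose cone points are ends \cite{Troyanov}. A {\it regular point} is a nonsingular point of a pseudo-Anosov piece $\Sigma$. A regular fixed point of $\psi^\ell$ is {\it positive} if its four half-leaves are invariant, and {\it negative} otherwise. Its index is $-1$ in the first case and $+1$ in the second.

\subsection{Persistence of periodic orbits}\label{ss:persistence}

Call a periodic point $y\notin P$ of $g$ {\it peripheral} if there are $N\geq1$ and a path $c$ from $y$ to $P$, meeting $P$ only at its endpoint, such that $g^N(c)$ has the same endpoints as $c$ and is homotopic to it among such paths. The following theorem is due to Asimov--Franks and Hall \cite{AsimovFranks,Hall}; see also \cite{Boyland,BoylandHall}.

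\begin{theorem}\label{persistence}
Let $Q$ be a finite $\psi$-invariant set of regular points. After conjugating $\psi$, and moving $Q$, by a homeomorphism isotopic to the identity relative to $P$, the set $Q$ is $g$-invariant and $g$ is isotopic to $\psi$ relative to $P\cup Q$. No point of $Q$ is peripheral.
\end{theorem}

We also need the description by Jiang and Guo \cite{JiangGuo} of the Nielsen classes of $\psi^\ell$ in $S\setminus P$, in the case where $\psi^\ell$ fixes no point of $P$. A fixed point in a pseudo-Anosov piece is alone in its class. An end of such a piece that has $p$ prongs, all of them fixed, determines a class of index at most $-p$. If several ends determine the same class, these bounds add up. The classes of nonzero index, and their indices, are the same for $g^\ell$ and $\psi^\ell$.

\subsection{Flat horseshoes}\label{ss:horseshoes}

\begin{definition*}
A {\it $K$-horseshoe} of $G=\psi^\ell$ consists of an embedded closed flat rectangle $R$ of regular points, with horizontal and vertical sides, and of disjoint sub-rectangles $V_1,\dots,V_K$ of full height whose images $H_i=G(V_i)$ are sub-rectangles of $R$ of full width. We number the $V_i$ from left to right. The horseshoe is {\it positive} if the fixed point of $G$ in each $V_i$ is positive.
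\end{definition*}

Every periodic sequence of indices is the itinerary of a unique periodic point. A positive $K$-horseshoe of $G$ gives a positive $K^j$-horseshoe of $G^j$.

A pseudo-Anosov piece $\Sigma$ has a Markov partition with at most $C|\chi(\Sigma)|$ rectangles \cite{FLP,BestvinaHandel}. Each side of a rectangle contains at most one periodic point, and each fixed point in its interior gives one strip $V_i$. Shrinking the rectangle slightly makes it embedded and regular, and makes the strips disjoint, at the cost of at most four strips. Hence:
\begin{equation}\label{markov}
\text{\it if $G$ has $N$ regular fixed points in $\Sigma$, it has a $K$-horseshoe with $N\leq C|\chi(\Sigma)|(K+1)$.}
\end{equation}
The same holds for positive fixed points and positive horseshoes.

\subsection{Straightening}\label{ss:straight}

Let $E\supset P$ be a finite $\psi$-invariant set such that $E\setminus P$ consists of regular points. Consider an essential arc with endpoints in $E$ and interior in $S\setminus E$. Put it in minimal position with respect to the annuli. Then replace each of its parts in a piece $\Sigma$ by the corresponding geodesic of the metric completion of the universal cover of $\Sigma\setminus E$, which is a CAT(0) space. This is the {\it straightening} of the arc. It consists of finitely many {\it segments}, whose endpoints are singularities, ends or points of $E$.

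The straightening depends only on the isotopy class of the arc. It commutes with $\psi$, because $\psi$ is affine. It is standard that a finite family of simple arcs with disjoint interiors can be isotoped so as to follow its straightening as closely as we like inside the pieces. Steps 1--3 of Section \ref{s:realization} carry out this construction in the equivariant form that we need there.

\section{Horseshoes and braid entropy}\label{s:horseshoes}

The following lemma is a quantitative variant of the constructions in \cite{FranksHandel,AlvesMeiwes}.

\begin{lemma}\label{gates}
Consider a $K$-horseshoe of $G$ with $K\geq5$. Let $Q$ be the set of its points whose itinerary has least period $3$. Then $h[G;Q]\geq\log(K-4)$.
\end{lemma}

\begin{proof}
Let $H_t$ and $H_b$ be the top and bottom strips. Call an index {\it ordinary} if it is not in $\{1,K,t,b\}$, and let $k\geq K-4$ be the number of ordinary indices. For $i$ ordinary, $j\in\{t,b\}$ and $l\in\{1,K\}$, consider the point of period $3$ in $V_l\cap G(V_i\cap H_j)$. The two other points of its orbit lie in $H_l$ and $H_j$. It is enough to prove the lemma for the union $Q'$ of these orbits.

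An ordinary strip $H_i$ contains exactly four points of $Q'$. Join the two that lie in $V_1$ by a straight segment, and do the same in $V_K$. We call these segments the {\it gates} of $H_i$. For $j$ ordinary, the sub-strip $G(V_i\cap H_j)$ passes through both gates. Let $c_i$ be a horizontal segment from one gate to the other in such a sub-strip. Up to sliding its endpoints along the gates, its homotopy class in $S\setminus Q'$ does not depend on the choice. In the universal cover of $S\setminus Q'$, call a {\it corridor} a pair of lifted gates joined by a lift of some $c_i$.

For every ordinary $l$, the arc $G(c_i)$ meets $H_l$ in a single horizontal segment, which lies in $G(V_l\cap H_i)$. So $G(c_i)$ crosses every gate exactly once. The images of the gates of $H_i$ lie in $H_1$ and $H_K$, so they are disjoint from all the gates, endpoints included. It follows that the images, by a lift $\widetilde G$, of the two gates of a corridor are separated by $k$ successive corridors. By induction their images by $\widetilde G^N$ are separated by $k^N$ corridors.

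An arc that joins an endpoint of one gate of $H_i$ to an endpoint of the other, following the gates and $c_i$, therefore has an $N$-th image whose intersection number with the gates is at least $k^N$.
\end{proof}

\begin{proposition}\label{lower}
Every homeomorphism $f$ of $S$ satisfies $\hb(f)\leq\hr(f)$.
\end{proposition}

\begin{proof}
Suppose $0<a<h[f;P]$, and let $\psi$ be the Thurston representative. The number of regular fixed points of $\psi^\ell$ grows with exponential rate $h[f;P]$. So \eqref{markov} and Lemma \ref{gates} give a finite $\psi$-invariant set $Q$ of regular points with $h[\psi;Q]>a$.

Let $g$ be close to $f$. There is $\phi$, supported in a union $U$ of small disks around $P$, such that $g'=\phi\circ g$ equals $f$ on $P$. Then $g'$ is isotopic to $f$ relative to $P$. Theorem \ref{persistence} gives a $g'$-invariant set $Q'$ with $\#Q'=\#Q$ and $h[g';Q']>a$, which has no peripheral point.

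The periods in $P\cup Q'$ divide an integer $N$ that does not depend on $g$. If $g$ is close enough to $f$ and $U$ is small enough, then a short path from a point of $U$ to $P$ has a short image by $g'^N$. So a point of $Q'\cap U$ would be peripheral. Hence $Q'$ avoids $U$, it is $g$-invariant, and $h(g)\geq h[g;Q']=h[g';Q']>a$.
\end{proof}

\section{Realization of the minimal entropy near a given map}\label{s:realization}

Theorem \ref{E} will follow from the next proposition. By an edge we mean a closed edge.

\begin{proposition}\label{pinning}
Let $P$ be a finite invariant set of $g$ that is the vertex set of a triangulation. There is a homeomorphism $g'$, equal to $g$ on $P$, with $h(g')=h[g;P]$ and such that, for all edges $e$ and $e'$,
$$g(e)\cap e'=\emptyset\ \Longrightarrow\ g'(e)\cap e'=\emptyset.$$
\end{proposition}

We will use the following consequence of \cite{Bowen,KolyadaSnoha}. If a homeomorphism has a factor whose fibers are points, arcs or circles, in a continuously parametrized family, then it has the same entropy as this factor.

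\begin{proof}
Let $\mathcal E_0$ be the family of edges and $\mathcal E_1=g(\mathcal E_0)$. Call two of these arcs {\it compatible} if they belong to the same family or are disjoint. Distinct lifts of compatible arcs to the universal cover of $S\setminus P$ are disjoint lines. Straighten all the arcs, so that $\psi$ maps the straightening of $\mathcal E_0$ to that of $\mathcal E_1$. We will redraw both families along their straightenings, and modify $\psi$ where it has no entropy so that it maps the first family to the second.

\medskip
\noindent{\it Step 1: decomposition of the surface.}
Let $V$ be the finite invariant subset of $\bigsqcup\overline\Sigma$ formed by the ends, the singularities and, in the periodic pieces, the points where iterates of our segments cross transversally. Subdivide the segments at the points of $V$.

Blow up each point of $V$ to its circle of directions. We obtain a compact surface $Y$, on which $\psi$ induces a homeomorphism $\Psi$ of entropy $h[g;P]$. We can view $S$ as $Y\cup Z$, where the components of $Z$ are the reducing annuli, one disk centered at each point of $P$, and one disk for each point of $V$ that is not an end.

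Surround each segment by a narrow band in $Y$, foliated by arcs parallel to the segment and ending on $\partial Y$. We can choose the bands so that $\Psi$ sends the foliated band of a segment $\sigma$ to that of $\psi(\sigma)$, and so that two bands meet only where their segments cross transversally. In periodic pieces we do this for all the iterates of our segments. There the bands are pairwise disjoint and carry an invariant product structure.

\medskip
\noindent{\it Step 2: the strands.}
Each passage of an arc along a segment $\sigma$ will be drawn as a leaf of the band of $\sigma$, called a {\it strand}. To order the strands, fix an oriented lift of $\sigma$. The passages correspond to lifted arcs running through it. Order these from left to right according to their terminal points on the circle at infinity. Break ties using the initial points, and break the remaining ties arbitrarily. Two disjoint lifted arcs are then ordered by their actual left--right position.

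The strands of $\mathcal E_1$ along $\sigma$ correspond to those of $\mathcal E_0$ along $\psi^{-1}(\sigma)$, in the same order.

In a pseudo-Anosov piece no segment is periodic, so our segments form finite chains $\sigma,\psi(\sigma),\dots$. We proceed along each chain. The strands of $\mathcal E_1$ along a segment are defined as the $\Psi$-images of the strands of $\mathcal E_0$ along the previous one. We then insert the strands of $\mathcal E_0$ among them, in the prescribed order.

In a periodic piece we choose all the strands in the prescribed order. Then we compose $\Psi$, in each band, with a homeomorphism that changes only the transverse coordinate, so that strands of $\mathcal E_0$ go to the corresponding strands of $\mathcal E_1$. On the periodic pieces the new map $\Psi$ still has zero entropy.

\medskip
\noindent{\it Step 3: joining the strands.}
Consecutive strands of an arc must be joined in $Z$, in the homotopy class given by the arc. We use the following normal forms.

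\begin{itemize}
\item In a disk that contains no point of $P$, we use straight chords.
\item An annulus is divided into two collars and a middle annulus, with coordinates $(\theta,t)$. An arc that crosses it is drawn with $\theta$ constant in the collars and straight in the middle. An arc that returns to the same side, and whose lift has endpoints $a<b$, is drawn in the collar at height $\epsilon(\theta-a)(b-\theta)$, where $\epsilon$ is small and fixed.
\item A disk around a point of $P$ is divided into a collar and a central disk. Returning arcs are drawn in the collar as above, and arcs that end at the center are radii.
\end{itemize}

In a lifted component of $Z$, two such arcs cross only if their endpoints are linked. This does not happen for lifts of compatible arcs. Indeed, a lifted straightening meets a lifted component of $Z$ at most once. Two half-arcs that leave it along different segments never meet again, by uniqueness of geodesics. Two that leave along the same segment were ordered by their actual position. So half-arcs leave the component in the cyclic order of their points at infinity, and the endpoints of disjoint lines are not linked. For the same reason, segments of compatible arcs do not cross transversally.

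We have obtained two embedded graphs $\mathcal E_0'$ and $\mathcal E_1'$, isotopic to $\mathcal E_0$ and $\mathcal E_1$ relative to $P$, in which arcs that were disjoint are still disjoint.

\medskip
\noindent{\it Step 4: extension of the map.}
We extend $\Psi$ to $Z$, with zero entropy, so that it maps $\mathcal E'_0$ to $\mathcal E'_1$. Let $\beta$ be the restriction of $\Psi$ to $\partial Y$.

In a collar, we send the radial segment over $\theta$ to the one over $\beta(\theta)$. We use the piecewise linear map that matches their intersections with the returning arcs of $\mathcal E_0'$ and of $\mathcal E_1'$, which are nested in the same way. On a central disk we take the cone over $\beta$.

In a middle annulus, we send circles $t=\mathrm{const}$ to circles, matching their intersections with the crossing arcs. The lifts of circle homeomorphisms that do so form a convex set. Hence they can be chosen continuously in $t$, with the required boundary values.

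Finally, consider a cycle of disks that contain no point of $P$. First take any extension of $\beta$ that sends the chords of $\mathcal E'_0$ to the corresponding chords of $\mathcal E'_1$. By Brouwer's fixed point theorem it has a periodic orbit with one point in each closed disk. Let $o$ be one of these points and $o'$ the next. The segment from $o$ to a boundary point $z$ and the segment from $o'$ to $\beta(z)$ meet corresponding chords, in the same order. Replace the extension by the one that sends the first segment to the second piecewise linearly, matching these intersections.

In each case the map sends a family of arcs or circles to another such family, and acts on the parameter by a homeomorphism of a one-dimensional manifold. So its entropy on $Z$ is zero, and $h(\Psi)=h[g;P]$.

To conclude, let $u$ be a homeomorphism that fixes $P$ and sends each arc of $\mathcal E_0'$ to the corresponding edge, and set $g'=u\circ\Psi\circ u^{-1}$.
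\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Fix a small $\rho>0$. If $\delta$ is small enough, $P$ is the vertex set of a triangulation whose faces, and their images by $g$, have diameter less than $\rho$. Let $g'$ be given by Proposition \ref{pinning}.

If $g'(e)$ meets a face, it meets an edge of this face, and then so does $g(e)$. Hence $g'(e)$ lies in the $\rho$-neighborhood of $g(e)$. Let $x$ be a point of a face $F$. The curve $g'(\partial F)$ lies in the disk of radius $2\rho$ around $g(x)$. The interior of $g'(F)$ contains no point of $P$, so $g'(F)$ lies in this disk too. Therefore $g'$ is $(2\rho+\delta)$-close to $f$.
\end{proof}

\section{Free sets and horseshoes}\label{s:free}

In this section $S$ is the sphere or the torus, $P$ has $n$ points, and $G=\psi^\ell$. We first show that a connected free set cannot meet many invariant sets placed along the diagonal of a rectangle.

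\begin{proposition}\label{free}
Let $R$ be an embedded flat rectangle of regular points. Let $p_0,\dots,p_r\in R$ be positive fixed points of $G$ whose two coordinates are strictly monotone in the index. Let $Q$ be a finite $\psi$-invariant set of regular points that contains no $p_b$. For $1\leq b\leq r$, let $Q_b\subset Q$ be a $G$-invariant set lying in the open rectangle with corners $p_{b-1}$ and $p_b$.

If $G_0$ is isotopic to $G$ relative to $P\cup Q$, and $T\subset S\setminus P$ is path connected and $G_0$-free, then $T$ meets at most $n+4$ of the sets $Q_b$.
\end{proposition}

\begin{proof}
Suppose that there is a point $y_b\in T\cap Q_b$ for $s>n+4$ values of $b$. These points lie in a compact connected subset of $T$, which has a free connected neighborhood. So there is a $G_0$-free simple arc $\tau$ that passes through all the $y_b$, begins and ends at two of them, and meets $P\cup Q$ nowhere else.

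Let $\tau_j$ be the straightening of $G_0^j(\tau)$ relative to $P\cup Q$. Then $\tau_{j+1}=G(\tau_j)$, and by Subsection \ref{ss:straight}:
\begin{equation}\label{disjoint}
\text{\it $\tau_j$ and $\tau_{j+1}$ are approximated by pairs of disjoint simple arcs.}
\end{equation}
Let $\Sigma$ be the piece that contains $R$. No segment of $\tau_j$ in $\Sigma$ is horizontal or vertical, because its endpoints are periodic. Enlarging $R$ slightly, we can suppose that the $p_b$ are interior to $R$, that $\partial R$ avoids $Q$, and that no $\tau_j$ passes through a corner. So the $\tau_j$ cross $\partial R$ transversally.

\medskip
\noindent{\it Claim 1. In the universal cover of $S\setminus P$, no lift of $\tau_j$ meets both the stable leaf and the unstable leaf of a lift $\widetilde p$ of some $p_b$.}

These leaves are proper lines that divide the cover into four quadrants. The lift $\widetilde G$ that fixes $\widetilde p$ preserves each quadrant. If a lift of $\tau_j$ passes through $\widetilde p$, it crosses its image transversally there, which contradicts \eqref{disjoint}.

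Otherwise, a lift that meets both leaves has a sub-path $c$, inside one quadrant, from a point $a$ of the stable leaf to a point $a'$ of the unstable leaf. The path $\widetilde G(c)$ lies in the same quadrant and is part of a lift of $\tau_{j+1}$. Along the boundary of the quadrant we find, in this order,
$$a,\quad \widetilde G(a),\quad \widetilde p,\quad a',\quad \widetilde G(a').$$
So $c$ and $\widetilde G(c)$ have linked endpoints. The leaves are crossed transversally at these points, since they contain no periodic point other than $\widetilde p$. Hence any two arcs close to $\tau_j$ and $\tau_{j+1}$ intersect, which again contradicts \eqref{disjoint}.

\medskip
\noindent{\it Claim 2. For some $j$, no sub-path of $\tau_j$ contained in $R$ joins two opposite sides of $R$.}

The total horizontal length of $\tau_j$ in $\Sigma$ tends to $0$ as $j\to-\infty$, and its total vertical length tends to $0$ as $j\to+\infty$. If the claim were false, there would be some $j$ such that $\tau_j$ crosses $R$ from bottom to top and $\tau_{j+1}$ crosses it from left to right. This contradicts \eqref{disjoint}.

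\medskip
Fix such a $j$, and let $\tau'$ be a simple arc very close to $\tau_j$ that passes through the points $G^j(y_b)$. It satisfies Claim 2. Its lifts satisfy Claim 1 for the points $\widetilde p$ in the finitely many lifts of $R$ that they meet.

A chord of $\tau'$ in $R$ cuts off a region whose boundary in $\partial R$ lies in two adjacent sides. If some $p_b$ were in this region, the chord would meet both the horizontal and the vertical segment through $p_b$, contradicting Claim 1. So all the $p_b$ lie in one component $\Omega$ of $\mathrm{Int}(R)\setminus\tau'$.

For each of our $s$ indices, let $z_b$ be the first point of $\tau'$ on the straight segment from $p_{b-1}$ to $G^j(y_b)$. It lies in the open rectangle with corners $p_{b-1}$ and $p_b$, and it is accessible from $\Omega$. Join the $z_b$ to a point of $\Omega$ by $s$ arcs with disjoint interiors contained in $\Omega$.

Collapsing $\tau'$ to a point gives a graph in $S$ with two vertices and $s$ edges. Its faces $F$ satisfy
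$$\sum_F\chi(F)=\chi(S)-2+s\geq s-2,\qquad \sum_F\Big(\chi(F)-\tfrac12\#\{\text{sides of }F\}\Big)=\chi(S)-2\geq-2.$$
Each term of the second sum is a nonpositive integer, and it vanishes only for a disk with two sides. So at least $s-4>n$ faces are such disks, and one of them contains no point of $P$.

Hence there are $b<b'$ such that the sub-arc of $\tau'$ from $z_b$ to $z_{b'}$ is homotopic in $S\setminus P$ to a path in $R$. A lift of this sub-arc joins two opposite quadrants of a lift of $p_b$, so it meets both leaves. This contradicts Claim 1.
\end{proof}

Every large horseshoe contains many large sub-horseshoes in this diagonal position.

\begin{lemma}\label{blocks}
Consider a $K$-horseshoe and an integer $r\geq1$. Set $s=8(2r+1)^2$ and suppose $K\geq s$. There are sets of indices $I_0,\dots,I_{2r}$, each with at least $K/2s^2$ elements, with the following property. For $a<a'$, the strips $V_i$, $i\in I_a$, lie to the left of the strips $V_i$, $i\in I_{a'}$. Moreover, the strips $H_i$, $i\in I_a$, lie below the strips $H_i$, $i\in I_{a'}$, for all $a<a'$, or above them for all $a<a'$.
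\end{lemma}

\begin{proof}
Divide the indices into $s$ {\it columns} of at most $2K/s$ elements, consecutive for the order of the $V_i$. Divide them in the same way into $s$ {\it rows}, using the order of the $H_i$. Call the intersection of a row and a column a {\it heavy cell} if it has at least $K/2s^2$ elements. The heavy cells contain at least $K/2$ indices.

Take a maximal family of heavy cells in distinct rows and distinct columns. The rows and columns of this family cover all the heavy cells, so it has at least $s/8=(2r+1)^2$ members. By the Erd\H{o}s--Szekeres theorem, $2r+1$ of them form a monotone sequence.
\end{proof}

\section{Closing an orbit}\label{s:closing}

We now prove Theorem \ref{F}. If $W$ contains a periodic point of $f$, we can take $g=f$. So we suppose that it contains none.

\subsection{The first return}

\begin{lemma}\label{closing}
There are arbitrarily large integers $n$ for which one can find a homeomorphism $\phi$ supported in a closed disk $U\subset W$, a periodic orbit $P$ of $g=\phi\circ f$ of period $n$ that meets $U$, and a path connected set $T\subset S\setminus P$, such that:
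\begin{enumerate}
\item $T$ is $g^\ell$-free for $1\leq \ell\leq n$;
\item no periodic orbit of $g$ of period less than $n$ meets $U$;
\item every periodic orbit of $g$ other than $P$ that meets $U$ but not $T$ is peripheral.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a small closed round disk in $W$ centered at the non-wandering point, and let $n$ be the first positive time at which it meets its image. The center is not periodic, so $n$ is as large as we like. Let $\Delta$ be the smallest concentric closed disk that meets its image by $f^n$. Then $f^n(\mathrm{Int}\,\Delta)$ is disjoint from $\Delta$, and $f^n(\Delta)$ is disjoint from $\mathrm{Int}\,\Delta$.

Choose $x\in\partial\Delta$ with $x'=f^n(x)\in\partial\Delta$. Let $\alpha$ be an arc from $x$ to $x'$ through the interior of $\Delta$. As $x$ is not periodic, we have $f^n(x')\notin\alpha$ and $\alpha\cap f^{-n}(\alpha)=\{x\}$. Now choose successively:
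\begin{itemize}
\item an open disk $D\subset W$ containing $\alpha$, which is $f^\ell$-free for $1\leq\ell<n$;
\item a small closed disk $B$ around $x$, with $\alpha\setminus B$ connected, such that $B$ and $f^n(B)$ are disjoint subsets of $D$ and $f^{2n}(B)$ is disjoint from $\alpha\cup f^n(B)$;
\item a thin closed disk $U\subset D$, a neighborhood of $\alpha$, such that $U\cap f^{-n}(U)\subset B$, $U\cap f^{2n}(B)=\emptyset$, and $U\setminus B$ is path connected.
\end{itemize}
Let $\phi$ be supported in $U$ with $\phi(x')=x$. Let $P$ be the $g$-orbit of $x$, and set
$$T=(U\setminus B)\cup f^n(B).$$

On $D$ we have $g^\ell=f^\ell$ for $\ell<n$, and $g^n=\phi\circ f^n$. This gives $P\cap D=\{x\}$, assertion (2), and assertion (1) for $\ell<n$. By our choices $f^n(T)$ is disjoint from $U\cup f^n(B)$, which gives (1) for $\ell=n$.

Let $y\in U$ belong to a periodic orbit that avoids $T$. Then $y\in B$. The point $g^n(y)$ lies in $U\cup f^n(B)$ and not in $T$, so it lies in $U\cap B$ again. The image by $g^n$ of a path in $B$ from $y$ to $x$ lies in $D$. As $x$ is the only point of $P$ in $D$, this image is homotopic to any path in $B$ from $g^n(y)$ to $x$. Iterating, we see that $y$ is peripheral.
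\end{proof}

From now on $g$, $P$ and $n$ are given by this lemma, and $\psi$ is the Thurston representative of $g$ relative to $P$. We write $h_*=\hb(f)$, which we may suppose finite.

\subsection{Horseshoes of period at most $n$}

\begin{proposition}\label{short}
If $\psi^\ell$ has a positive $K$-horseshoe and $\ell\leq n$, then $K\leq Cn^8e^{\ell h_*}$.
\end{proposition}

\begin{proof}
Set $r=n(n+4)+1$ and $s=8(2r+1)^2$. We may suppose $K\geq10s^2$. Apply Lemma \ref{blocks}. For $0\leq b\leq r$, let $p_b$ be the fixed point of one strip with index in $I_{2b}$. For $1\leq b\leq r$, let $Q_b$ be the set of points whose itinerary has least period $3$ and takes its values in $I_{2b-1}$. Let $Q$ be the $\psi$-orbit of $\bigcup Q_b$. It contains no fixed point of $\psi^\ell$. By Theorem \ref{persistence} we may suppose that $g$ is isotopic to $\psi$ relative to $P\cup Q$.

Each of the sets $g^{-i}(T)$, $0\leq i<\ell$, is $g^\ell$-free. By Proposition \ref{free}, each meets at most $n+4$ of the $Q_b$. So there is $b$ such that the $g$-orbit $Q^*$ of $Q_b$ avoids $T$. It has no peripheral point, so it avoids $U$. Therefore $Q^*$ is invariant by $f$, and $f$, $g$ and $\psi$ are isotopic relative to $Q^*$. Lemma \ref{gates} gives
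$$\ell h_*\geq h[\psi^\ell;Q^*]\geq h[\psi^\ell;Q_b]\geq\log\Big(\frac K{2s^2}-4\Big).\qedhere$$
\end{proof}

\subsection{A palindromic polynomial}

Fix a pseudo-Anosov piece $\Sigma$ of period $q$. Let $\Theta$ be the map induced by $\psi^q$ on $\overline\Sigma$ and $\lambda$ its dilatation. Set $m=\lfloor n/q\rfloor$. Since $q|\chi(\Sigma)|\leq|\chi(S\setminus P)|\leq n$, we have
$$1\leq|\chi(\Sigma)|\leq m,\qquad n/2\leq qm\leq n.$$
The total number of prongs at the singularities and ends is at most $Cm$.

Suppose that $\overline\Sigma$ is a torus. Then $q=1$, and $\Theta$ acts on homology as $f$ does. The spectral radius of this action is at most $e^{h_*}$: if it exceeds $1$, then $f$ has a fixed point, and the class of $f$ relative to this point is pseudo-Anosov with that dilatation. We draw two conclusions. First, the Lefschetz numbers satisfy $|L(\Theta^k)|\leq4e^{qkh_*}$, which is also true when $\overline\Sigma$ is a sphere. Second, if the invariant foliations of $\Theta$ are orientable, then $\overline\Sigma$ is a torus and $\log\lambda\leq h_*$. So we may suppose that they are not orientable.

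\begin{lemma}\label{polynomial}
There is a palindromic polynomial $\prod_{i=1}^{2m}(1-\mu_iz)$, with $\mu_1=\lambda$, whose power sums $t_k=\sum_i\mu_i^k$ have the following properties.
\begin{enumerate}
\item For $k\leq m$ one has $|t_k|\leq Cm\Lambda^k$, where $\Lambda\geq1$ and $\frac1q\log\Lambda\leq h_*+C\frac{\log n}n$.
\item If $\ell=qk<n$ and $\fix(f^\ell)$ is finite, then $|t_k|\leq 2J_\ell+2\ell+2$, where $J_\ell$ is the sum of the absolute values of the indices of the fixed points of $f^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the double cover of $\overline\Sigma$ that orients the foliations. It is branched over the points with an odd number of prongs; let $\nu$ be their number. Let $\iota$ be its involution and $\widetilde\Theta$ the lift of $\Theta$ that preserves the orientation of the leaves. The $(-1)$-eigenspace of $\iota$ in the first real cohomology is symplectic and invariant by $\widetilde\Theta$. Let $A$ be the induced map. Then $\det(1-zA)$ is palindromic, and $\lambda$ is an eigenvalue of $A$.

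Let $\gamma\in\{0,1\}$ be the genus of $\overline\Sigma$ and $e$ its number of ends. By the Riemann--Hurwitz formula, the eigenspace has dimension $2d=2\gamma-2+\nu$. Singularities with one prong are ends, so the Euler--Poincar\'e formula gives $\nu\leq2e+4\gamma-4$. Hence
\begin{equation}\label{degree}
d\leq e+3\gamma-3=|\chi(\Sigma)|+\gamma-1\leq m.
\end{equation}
Our polynomial is $\det(1-zA)$, multiplied by $1+z^{2(m-d)}$ if $d<m$. This factor changes the $k$-th power sum by at most $k$.

We have $2\,\mathrm{tr}A^k=L(\iota\widetilde\Theta^k)-L(\widetilde\Theta^k)$. By the Lefschetz formula, $\mathrm{tr}A^k$ is a sum of contributions of the fixed points of $\Theta^k$. A regular point contributes $\pm1$. A singularity or end with $p$ prongs contributes, in absolute value, at most $1$ if its prongs are rotated and at most $p$ if they are fixed.

Let us prove (1). Take $k\leq m$ and $j=\lfloor m/k\rfloor\geq m/2k$. A positive $K$-horseshoe of $\psi^{qk}$ gives a positive $K^j$-horseshoe of $\psi^{qkj}$, and $qkj\leq n$. By Proposition \ref{short},
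$$K\leq\Lambda^k,\qquad\text{where }\Lambda=(Cn^8)^{2/m}e^{qh_*}.$$
This $\Lambda$ satisfies the required bound because $qm\geq n/2$. By \eqref{markov}, $\Theta^k$ has at most $Cm\Lambda^k$ positive fixed points. By the Lefschetz formula on $\overline\Sigma$, the number of negative ones exceeds the number of positive ones by at most $4e^{qkh_*}+Cm$. This proves (1).

Let us prove (2). By Lemma \ref{closing}, $g^\ell$ equals $f^\ell$ near each of its fixed points. So the absolute values of the indices of its Nielsen classes in $S\setminus P$ add up to at most $J_\ell$. By Subsection \ref{ss:persistence}, the fixed points in $\Sigma$ and the ends with fixed prongs contribute at most $2J_\ell$ to $|\mathrm{tr}A^k|$.

It remains to count the other fixed ends. As $S$ has genus at most one, all the ends of $\Sigma$ but at most two correspond to components of $S\setminus\Sigma$ that are disks or points. If such a component is invariant by $\psi^\ell$, it contains an orbit of $\psi^\ell$ in $P$. There are at most $\ell$ such orbits, so there are at most $\ell+2$ fixed ends.
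\end{proof}

The next lemma bounds the roots of a palindromic polynomial using only the first half of its power sums.

\begin{lemma}\label{turan}
Let $p(z)=\prod_{i=1}^{2m}(1-\mu_iz)$ be palindromic, with power sums $t_k$. Suppose that $0<\rho\leq1$ and $\sum_{k\leq m}|t_k|\rho^k/k\leq\theta m$. Then, for every $i$,
$$\log(\rho|\mu_i|)\leq2\theta+\frac{\log 3m}m.$$
\end{lemma}

\begin{proof}
Set $E(z)=\exp(-\sum_{k\leq m}t_kz^k/k)=\sum_j a_jz^j$. For $|z|\leq\rho$ we have $e^{-\theta m}\leq|E(z)|\leq e^{\theta m}$. By Cauchy's estimate, $|a_j|\leq e^{\theta m}\rho^{-j}$.

The coefficient of $z^j$ in $p$ is $a_j$ if $j\leq m$, and is $a_{2m-j}$ if $m<j\leq 2m$. In both cases its modulus is at most $e^{\theta m}\rho^{-j}$.

Let $x=\log(\rho|\mu_i|)$. We may suppose $x\geq1/m$. At the root $z=1/\mu_i$ of $p$ we get
$$e^{-\theta m}\leq|E(z)-p(z)|\leq2e^{\theta m}\sum_{j>m}e^{-jx}\leq2m\,e^{\theta m-mx}.\qedhere$$
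\end{proof}

\subsection{Proof of Theorem \ref{F}}

We must bound $\frac1q\log\lambda$ for every pseudo-Anosov piece. Apply Lemma \ref{turan} to the polynomial of Lemma \ref{polynomial}, with $\rho=1/2\Lambda$. By assertion (1), we can take for $\theta$ a universal constant. So $\log\lambda\leq\log\Lambda+C_0$ with $C_0$ universal, and
\begin{equation}\label{general}
\frac{\log\lambda}q\leq h_*+\frac{C_0}q+C\frac{\log n}n.
\end{equation}
Taking $n$ large proves the first statement.

Suppose now that every $\fix(f^k)$ is finite, and set $\eta'=\eta/5$. The pieces with $q\geq C_0/\eta'$ are handled by \eqref{general}. For the others, $q$ is bounded, so $m$ tends to infinity with $n$. Take $\rho=e^{-\eta'}/\Lambda$. By assertion (1) of Lemma \ref{polynomial}, there is $k_0$, depending only on $\eta'$, such that
$$\sum_{k_0<k\leq m}\frac{|t_k|\rho^k}k\leq Cm\sum_{k>k_0}e^{-\eta'k}\leq\frac{\eta'm}2.$$
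By assertion (2), the sum over $k\leq k_0$ is bounded by a number that depends only on $f$ and $\eta'$. So for large $n$, Lemma \ref{turan} applies with $\theta=\eta'$ and gives $\log\lambda\leq\log\Lambda+4\eta'$. Hence $\frac1q\log\lambda\leq h_*+\eta$ when $n$ is large. \qed

\begin{remark*}
The proof depends on a match between two numbers. Horseshoes are controlled up to period $n$, and by \eqref{degree} the dilatation is determined by the periods up to $n$. The match is lost in genus at least two, and also when several orbits have to be closed at the same time. This is why Theorems \ref{A} and \ref{B} are stated for transitive maps of the sphere and the torus.
\end{remark*}

\section{Proofs of the applications}\label{s:applications}

By Proposition \ref{lower}, only the upper bounds on $\hr(f)$ remain to be proved.

\begin{proof}[Proof of Theorem \ref{D}]
For every $\delta>0$, the map $f$ has a $\delta$-dense finite invariant set $P$. By Theorem \ref{E}, $f$ is a limit of homeomorphisms whose entropies are of the form $h[f;P]\leq\hb(f)$.
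\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Fix $\varepsilon,\eta>0$, and let $\delta$ be given by Theorem \ref{E}. Let $x_0$ have a dense forward orbit; it is non-wandering and not periodic. Choose an integer $J$ and a disk $W$ around $x_0$, of diameter less than $\delta$, with two properties: $W$ is $f^j$-free for $1\leq j\leq J$, and the first $J$ iterates of every point of $W$ form a $\delta$-dense set.

Let $g$ and $P$ be given by Theorem \ref{F}. Then $g$ is $\delta$-close to $f$. Moreover $g^j=f^j$ on $W$ for $j\leq J$, so $P$ is $\delta$-dense. By Theorem \ref{E}, some homeomorphism that is $\varepsilon$-close to $f$ has entropy $h[g;P]$. This is at most $\hb(f)+C_0+\eta$ in general, and at most $\hb(f)+\eta$ under the hypothesis of Theorem \ref{A}. Let $\varepsilon$ and $\eta$ tend to $0$.

For the last statement of Theorem \ref{B}, apply the inequalities to $f^N$ and use $\hb(f^N)=N\hb(f)$.
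\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Assertions (1) and (3) follow directly from the equality $\hr(f)=\hb(f)$. For (2), let $P$ be a finite invariant set with $h[f;P]>0$. By Theorem \ref{persistence}, $f^k$ has at least as many fixed points as $\psi^k$ has regular fixed points. The exponential growth rate of the latter number is $h[f;P]$. Take the supremum over $P$.
\end{proof}

\end{document}
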